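\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}

\begin{document}

\title[Cone avoidance for the tree theorem]{A short proof of cone avoidance for the tree theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree theorem for pairs ($\TT^2_2$) says that whenever the pairs of comparable binary strings are colored with two colors, some copy of the full binary tree is homogeneous. Dzhafarov and Patey proved that $\TT^2_2$ admits cone avoidance, and therefore does not imply $\ACA_0$ over $\RCA_0$. Their proof treats a stable and a cohesive principle separately and uses three notions of forcing. We give a self-contained proof by a single Mathias construction, in a color that is selected beforehand by one compactness argument. Strong cone avoidance for the tree pigeonhole principle, an ingredient of the original proof, becomes a special case of the construction.
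\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it. Its base theory, $\RCA_0$, provides the computable sets. The system $\WKL_0$ adds paths through infinite binary trees, and the still stronger $\ACA_0$ adds Turing jumps (see Simpson \cite{Simpson}). Ramsey's theorem for $n$-tuples and two colors, $\RT^n_2$, is equivalent to $\ACA_0$ when $n \geq 3$, by work of Jockusch \cite{Jockusch}. Seetapun \cite{SS} showed that $\RT^2_2$ is strictly weaker. This paper concerns the corresponding fact for trees.

\begin{definition}[Chubb, Hirst, and McNicholl \cite{CHM}]
Let $H \subseteq 2^{<\omega}$ and $n \geq 1$.
\begin{enumerate}
\item $[H]^n$ denotes the set of chains $\sigma_0 \prec \cdots \prec \sigma_{n-1}$ of members of $H$.
\item $H$ is \emph{homogeneous} for a function $f$ on $[2^{<\omega}]^n$ if $f$ is constant on $[H]^n$.
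\item $H \cong 2^{<\omega}$ means that the orders $(H,\preceq)$ and $(2^{<\omega},\preceq)$ are isomorphic.
\end{enumerate}
\end{definition}

\begin{statement}[Tree theorem ($\TT^n_k$)]
Each $f : [2^{<\omega}]^n \to k$ has a homogeneous set $H \cong 2^{<\omega}$.
\end{statement}

The principle $\TT^2_2$ follows from $\ACA_0$ and implies $\RT^2_2$ \cite{CHM}. Patey \cite{Patey} proved that the second implication is strict. Dzhafarov and Patey \cite[Theorem 4.1]{DP} did the same for the first, and it is their result that we reprove.

\begin{maintheorem}[Dzhafarov and Patey]
If $C \nleq_T Z$, then every $Z$-computable $f : [2^{<\omega}]^2 \to 2$ has a homogeneous set $H \cong 2^{<\omega}$ with $C \nleq_T H \oplus Z$. Consequently, $\RCA_0 \nvdash \TT^2_2 \to \ACA_0$.
\end{maintheorem}

The proof in \cite{DP} divides $\TT^2_2$ into a stable and a cohesive half, after Cholak, Jockusch, and Slaman \cite{CJS}. It uses three notions of forcing, each with its own extension and diagonalization lemmas. Two of them correspond to the sides of a dichotomy about dense hyperimmunity, and the third relies on three lemmas about bushy trees.

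The later proofs of the non-implication that we know of all establish stronger theorems, with more machinery. Chong, Li, Liu, and Yang \cite{CLLY} show that $\TT^2_2$ does not imply $\WKL_0$, using a finer decomposition. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey \cite{ACDMP} prove cone avoidance for Milliken's tree theorem for height $2$, by way of the Halpern--L\"auchli theorem. Liu and Patey \cite{LP} separate $\ACA_0$ from the Carlson--Simpson lemma for $1$-variable words, which implies $\TT^2_2$. Le Hou\'erou and Patey \cite{LHP} prove a conservation theorem for the two-color case of that lemma.

Our proof needs no decomposition, no hyperimmunity, and no calculus of big sets. We force with Mathias conditions in one color, and call a condition \emph{stuck} if some $\Sigma^0_1$ requirement can be neither met nor avoided below it. If stuck conditions were dense in both colors, we could take one of color $0$ and place one of color $1$ above each of its leaves. A single $\Pi^0_1$ class shows that these finitely many conditions cannot all be stuck. The point of the argument is that this class guesses a subtree and the limit colors of its nodes \emph{simultaneously}, whereas \cite{DP} obtains the two from different generic constructions.

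Several ingredients come from earlier work. Mathias forcing over a Scott ideal, and the use of a $\Pi^0_1$ class to guess a partition, belong to the proofs of Seetapun's theorem in \cite{SS} and in Dzhafarov and Jockusch \cite{DJ}. The idea of guessing a binary subtree of a rapidly branching tree is due to Dzhafarov and Patey. Our Lemma \ref{lem:prune} is a version of \cite[Lemma 4.5]{DP}, with the same rate of branching. We prove it directly by a pigeonhole argument on lists of colors; related bookkeeping appears in \cite[Section 3.2]{CLLY} and \cite[Section 2]{LP}. Placing conditions of one color above the leaves of another is in the spirit of the $k$-hierarchies of \cite[Section 4]{CLLY} (see also \cite[Section 3.3]{ACDMP}). Beyond textbook facts, the only result we use without proof is the cone avoidance basis theorem.

Section \ref{S:defns} collects definitions and standard facts. In Section \ref{S:color} we select the color, and in Section \ref{S:avoid} we build the homogeneous set. Section \ref{S:questions} raises two questions about the method.

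\section{Background and definitions}\label{S:defns}

A \emph{node} is an element of $2^{<\omega}$, and $\varepsilon$ is the empty node. We say that $\rho$ is \emph{above} $\sigma$, and write $\sigma \prec \rho$, if $\sigma$ is a proper initial segment of $\rho$. For a set of nodes $X$ and any node $\sigma$, let
\[
X[\sigma] = \{\rho \in X : \sigma \prec \rho\}.
\]

\begin{definition}
Let $X$ be a set of nodes.
\begin{enumerate}
\item $X$ is \emph{perfect} if it is non-empty and $X[\sigma]$ contains two incomparable nodes for every $\sigma \in X$.
\item $X$ is \emph{limit homogeneous} for $f : [2^{<\omega}]^2 \to 2$ if there is an $i < 2$ such that, for each $\sigma \in X$, we have $f(\sigma,\rho) = i$ for all but finitely many $\rho \in X[\sigma]$.
\end{enumerate}
\end{definition}

\noindent We use the following facts without comment. A perfect set contains arbitrarily large finite antichains, and remains perfect when finitely many nodes are deleted. If $X$ is perfect, then so is each non-empty $X[\sigma]$. A non-empty union of perfect sets is perfect.

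The first lemma is the effective tree pigeonhole principle of \cite{CHM}.

\begin{lemma}\label{lem:pigeon}
If $X$ is perfect and $g$ is a function on $X$ with finite range, then $g$ is constant on some perfect $Y \subseteq X$ with $Y \leq_T X \oplus g$.
\end{lemma}

\begin{proof}
Choose $\sigma \in X$ so that $g$ takes as few values as possible on $X[\sigma]$, and let $v$ be one of them. By minimality, $g$ takes the value $v$ on $X[\rho]$ for every $\rho \in X[\sigma]$. So $Y = \{\rho \in X[\sigma] : g(\rho) = v\}$ is perfect.
\end{proof}

\begin{lemma}\label{lem:thin}
If $G$ is perfect and limit homogeneous for $f$, then $G \oplus f$ computes a set $H \subseteq G$ that is homogeneous for $f$ and satisfies $H \cong 2^{<\omega}$.
\end{lemma}

\begin{proof}
Let $i$ be the limit color. We define $h : 2^{<\omega} \to G$, starting with any $h(\varepsilon) \in G$. Given $h(\alpha)$, all but finitely many $\rho \in G[h(\alpha)]$ satisfy $f(h(\beta),\rho) = i$ for every $\beta \preceq \alpha$. Search for two incomparable such nodes, and call them $h(\alpha 0)$ and $h(\alpha 1)$. Let $H$ be the range of $h$. It is computable from $G \oplus f$ because $|h(\alpha)| \geq |\alpha|$.
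\end{proof}

A problem $\mathsf{P}$, given by its instances and their solutions, admits \emph{cone avoidance} if, whenever $C \nleq_T Z$, each $Z$-computable instance has a solution $S$ with $C \nleq_T S \oplus Z$. A \emph{Turing ideal} is a non-empty family of sets closed under $\oplus$ and downward under $\leq_T$. We recall the usual iteration.

\begin{lemma}\label{lem:ideal}
Suppose that $\mathsf{P}$ admits cone avoidance and $C \nleq_T Z$. Then there is a Turing ideal that contains $Z$, omits $C$, and contains a solution to each instance of $\mathsf{P}$ that it contains.
\end{lemma}

\begin{proof}
Let $Z_0 = Z$. At stage $s = \langle m,e \rangle \geq m$, if $\Phi_e^{Z_m}$ is an instance, choose a solution $S$ with $C \nleq_T S \oplus Z_s$ and let $Z_{s+1} = S \oplus Z_s$. Otherwise let $Z_{s+1} = Z_s$. Take the ideal of all sets computable from some $Z_s$.
\end{proof}

\begin{theorem}[Jockusch and Soare {\cite[Theorem 2.5]{JS}}, relativized]\label{thm:basis}
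If $C \nleq_T Z$, then every non-empty $\Pi^{0,Z}_1$ subclass of $2^\omega$ has a member $A$ with $C \nleq_T A \oplus Z$.
\end{theorem}

\noindent A \emph{Scott ideal} is a Turing ideal $\M$ that meets every non-empty subclass of $2^\omega$ which is $\Pi^0_1$ relative to a member of $\M$. By Lemma \ref{lem:ideal} and Theorem \ref{thm:basis}, if $C \nleq_T Z$ then some Scott ideal contains $Z$ and omits $C$.

\section{Stuck conditions and the choice of a color}\label{S:color}

For this section, fix a Scott ideal $\M$ and a coloring $f : [2^{<\omega}]^2 \to 2$ such that, for each $\sigma$, the function $\rho \mapsto f(\sigma,\rho)$ belongs to $\M$.

\begin{definition}
Let $i < 2$.
\begin{enumerate}
\item A node $\sigma$ \emph{has color $i$ over} a set $X$ if $X[\sigma] \neq \emptyset$ and $f(\sigma,\rho) = i$ for all $\rho \in X[\sigma]$.
\item An \emph{$i$-condition} is a pair $(F,X)$, where $X \in \M$ is perfect and $F$ is a finite set of nodes that have color $i$ over $X$.
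\item An \emph{extension} of an $i$-condition $(F,X)$ is an $i$-condition $(F',X')$ with $F \subseteq F' \subseteq F \cup X$ and $X' \subseteq X$.
\end{enumerate}
\end{definition}

\noindent No shape is prescribed for $F$, which may be empty. The definitions give the following way to form extensions.
\begin{itemize}
\item[$(*)$] Let $(F,X)$ be an $i$-condition, and let $Y \subseteq X$ be a perfect set in $\M$ with a node above each member of $F$. If $E$ is a finite, possibly empty, subset of $X$ whose members have color $i$ over $Y$, then $(F \cup E, Y)$ extends $(F,X)$.
\end{itemize}

\begin{definition}
Let $(F,X)$ be an $i$-condition.
\begin{enumerate}
\item A \emph{test} for $(F,X)$ is a family $W$ of finite subsets of $X$ that is c.e.\ relative to a member of $\M$.
\item An extension $(F',X')$ \emph{settles} $W$ if either some member of $W$ is a subset of $F'$, or no member of $W$ is a subset of $X'$.
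\item $(F,X)$ is \emph{stuck on} a test $W$ if none of its extensions settles $W$. It is \emph{stuck} if it is stuck on some test.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:color}
For some $i < 2$, there is an $i$-condition with no stuck extension.
\end{theorem}

What distinguishes trees from $\omega$ here is that a node may see different colors in different directions. Thus we cannot always shrink $X$ so as to give a color to every node of a given finite set. The remedy is to have many directions to choose from.

\begin{definition}
Let $X$ be perfect.
\begin{enumerate}
\item A \emph{wide forest} in $X$ is a set $T = \bigcup_n T_n \subseteq X$, where $T_0$ is a non-empty finite antichain, and $T_{n+1}$ is formed by choosing $2^{n+1}+1$ pairwise incomparable nodes above each $\sigma \in T_n$. These are the \emph{children} of $\sigma$.
\item For $N \leq \omega$, a set $S \subseteq T$ \emph{branches up to level $N$} if $T_0 \subseteq S$ and, for all $n < N$, each node of $S \cap T_n$ has at least two children in $S$.
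\end{enumerate}
\end{definition}

\noindent Each $T_n$ is an antichain, so a node of $T_n$ has exactly $n+1$ initial segments in $T$, counting itself. Starting from any $T_0$, we can choose the lists of children $X$-computably, and then $T \leq_T X$ since the nodes of $T_n$ have length at least $n$.

\begin{lemma}\label{lem:prune}
Let $T$ be a wide forest in a perfect set $X \in \M$, and let $N < \omega$. There are a set $S \subseteq T$ that branches up to level $N$ and a perfect $Y \subseteq X$ in $\M$ such that every node of $S$ has a color over $Y$.
\end{lemma}

\begin{proof}
By downward induction on $n \leq N$, we assign to each $\sigma \in T_n$ a perfect set $Y_\sigma \subseteq X[\sigma]$ in $\M$ over which each initial segment of $\sigma$ in $T$ has a color. For $n = N$, apply Lemma \ref{lem:pigeon} to $X[\sigma]$ and the function $\rho \mapsto \langle f(\tau,\rho) : \tau \in T,\ \tau \preceq \sigma \rangle$. For $n < N$, associate to each child $\sigma'$ of $\sigma$ the list of the colors over $Y_{\sigma'}$ of the $n+1$ initial segments of $\sigma$ in $T$. There are only $2^{n+1}$ possible lists, so two children $\sigma'$ and $\sigma''$ have the same one. Select these two, and let $Y_\sigma = Y_{\sigma'} \cup Y_{\sigma''}$.

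Let $S$ be the closure of $T_0$ under passing to selected children, and let $Y = \bigcup_{\sigma \in T_0} Y_\sigma$. Since the levels are antichains, upward induction gives $Y[\sigma] = Y_\sigma$ for every $\sigma \in S$. So each $\sigma \in S$ has a color over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:color}]
Suppose instead that every condition of either color has a stuck extension. In particular, $(\emptyset,2^{<\omega})$ extends to a $0$-condition $(F,X)$ that is stuck on some test $W$. Let $L$ be the set of maximal nodes of $F \cup \{\varepsilon\}$. For each $\sigma \in L$, the $1$-condition $(\emptyset,X[\sigma])$ has an extension $(F_\sigma,X_\sigma)$ that is stuck on some test $W_\sigma$. Note that $F_\sigma \cup X_\sigma \subseteq X[\sigma]$. We shall settle one of these finitely many tests.

The set $U = \bigcup_{\sigma \in L} X_\sigma$ is a perfect subset of $X$ in $\M$. As $L$ is an antichain, $U[\sigma] = X_\sigma$ for $\sigma \in L$. Let $R = L \cup \bigcup_{\sigma \in L} F_\sigma$, and choose one node of $U$ above each maximal node of $R$. This gives an antichain $T_0 \subseteq U$ with a node above each member of $R$, and hence also above each member of $F$. Grow $T_0$ into a wide forest $T$ in $U$, choosing children $U$-computably.

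For $N \leq \omega$, let $\Pcal_N$ be the class of pairs $(A_0,A_1)$ of subsets of $T$ such that
\begin{enumerate}
\item[(a)] $A_0 \cup A_1$ branches up to level $N$;
\item[(b)] no member of $W$ is a subset of $A_0$;
\item[(c)] for each $\sigma \in L$, no member of $W_\sigma$ is a subset of $A_1$.
\end{enumerate}

We claim that $\Pcal_N \neq \emptyset$ for finite $N$. Take $S$ and $Y \subseteq U$ from Lemma \ref{lem:prune}, and let $A_i$ be the set of nodes of $S$ that have color $i$ over $Y$. Then (a) holds. Since $T_0 \subseteq S$, the set $Y$ has a node above each member of $R \cup F$. If some $E \in W$ were a subset of $A_0$, then $(F \cup E,Y)$ would extend $(F,X)$ by $(*)$, and would settle $W$. So (b) holds. Suppose that some $E \in W_\sigma$ were a subset of $A_1$. All members of $F_\sigma \cup E$ are above $\sigma$, so $Y$ and $Y[\sigma]$ have the same nodes above each of them. As $Y[\sigma] \subseteq X_\sigma$, the pair $(F_\sigma \cup E, Y[\sigma])$ would extend $(F_\sigma,X_\sigma)$ by $(*)$, and would settle $W_\sigma$. So (c) holds, and the claim is proved.

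The classes $\Pcal_N$ for finite $N$ are closed and decreasing, so their intersection $\Pcal_\omega$ is non-empty by compactness. It is $\Pi^0_1$ relative to the join of $U$ with the oracles that enumerate our tests. It therefore has a member $(A_0,A_1)$ in $\M$. Now $S = A_0 \cup A_1$ is a perfect set in $\M$ with $T_0 \subseteq S \subseteq U$. There are two possibilities.

\emph{Case 1. For some $\sigma \in L$, every node of $S[\sigma]$ has a node of $A_1$ above it.} Then $A_1[\sigma]$ is a perfect subset of $X_\sigma$. It has a node above each member of $T_0[\sigma]$, and hence above each member of $F_\sigma$. By $(*)$, the pair $(F_\sigma,A_1[\sigma])$ extends $(F_\sigma,X_\sigma)$, and by (c) it settles $W_\sigma$.

\emph{Case 2. For each $\sigma \in L$, some $\rho_\sigma \in S[\sigma]$ has no node of $A_1$ above it.} Then $V = \bigcup_{\sigma \in L} S[\rho_\sigma]$ is a perfect subset of $A_0$ with a node above each member of $F$. By $(*)$, the pair $(F,V)$ extends $(F,X)$, and by (b) it settles $W$.

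Both cases contradict the choice of the tests, which proves Theorem \ref{thm:color}.
\end{proof}

\section{Limit homogeneous sets and cone avoidance}\label{S:avoid}

Once the color is fixed, a routine construction gives the next theorem. The coloring in it need not be computable from $Z$.

\begin{theorem}\label{thm:limit}
Let $C \nleq_T Z$, and let $f : [2^{<\omega}]^2 \to 2$ be such that each function $\rho \mapsto f(\sigma,\rho)$ is $Z$-computable, not necessarily uniformly in $\sigma$. Then $f$ has a perfect limit homogeneous set $G$ with $C \nleq_T G \oplus Z$.
\end{theorem}

\begin{proof}
Take a Scott ideal $\M$ that contains $Z$ and omits $C$. By Theorem \ref{thm:color}, fix $i$ and an $i$-condition $c_0$ with no stuck extension. In this proof, a \emph{condition} is an extension of $c_0$. Thus every test for a condition is settled by some extension of that condition. A set $G$ \emph{satisfies} $(F,X)$ if $F \subseteq G \subseteq F \cup X$.

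\begin{lemma}\label{lem:grow}
If $(F,X)$ is a condition and $\sigma \in F \cup \{\varepsilon\}$, then there is an extension $(F',X')$ such that $F'[\sigma]$ contains two incomparable nodes.
\end{lemma}

\begin{proof}
Let $W$ consist of the two-element antichains in $X[\sigma]$, and let $(F',X')$ settle $W$. The set $X'[\sigma]$ is non-empty, hence perfect, so some member of $W$ is a subset of $X'$. Therefore some member of $W$ is a subset of $F'$.
\end{proof}

\begin{lemma}\label{lem:diag}
If $(F,X)$ is a condition and $\Gamma$ is a Turing functional, then there is an extension $d$ such that $\Gamma^{G \oplus Z} \neq C$ for all $G$ satisfying $d$.
\end{lemma}

\begin{proof}
Let $W$ consist of the unions $E_0 \cup E_1$ of finite sets $E_0,E_1 \subseteq X$ such that
\[
\Gamma^{(F \cup E_0) \oplus Z}(n){\downarrow} \neq \Gamma^{(F \cup E_1) \oplus Z}(n){\downarrow}
\]
for some $n$. This family is c.e.\ in $X \oplus Z$, so some extension $(F',X')$ settles it.

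Suppose first that $E_0 \cup E_1 \subseteq F'$ for some such $E_0$, $E_1$, and $n$. Choose $j < 2$ with $\Gamma^{(F \cup E_j) \oplus Z}(n) \neq C(n)$, and obtain $Y$ from $X'$ by deleting the finitely many nodes queried in this computation. Since $F \cup E_j \subseteq F'$, the pair $d = (F \cup E_j,Y)$ is an $i$-condition, and it extends $(F,X)$. Any $G$ satisfying $d$ agrees with $F \cup E_j$ on the queried nodes, so $\Gamma^{G \oplus Z}(n) \neq C(n)$.

Otherwise, no member of $W$ is a subset of $X'$, and we let $d = (F,X')$. Suppose that $G$ satisfies $d$ and $\Gamma^{G \oplus Z} = C$. By the use principle, for each $n$ there is a finite $E \subseteq X'$ with $\Gamma^{(F \cup E) \oplus Z}(n){\downarrow} = C(n)$. No finite $E' \subseteq X'$ gives a different value, or else $E \cup E' \in W$. So we can compute $C(n)$ by searching for any convergent computation of this form. Hence $C \leq_T X' \oplus Z \in \M$, a contradiction.
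\end{proof}

Starting from $c_0$, define conditions $c_s = (F_s,X_s)$ as follows. To obtain $c_{s+1}$ from $c_s$, apply Lemma \ref{lem:grow} to each $\sigma \in F_s \cup \{\varepsilon\}$ in turn, and then apply Lemma \ref{lem:diag} to the $s$th Turing functional. The set $G = \bigcup_s F_s$ satisfies every $c_s$. It is perfect by Lemma \ref{lem:grow}, and $C \nleq_T G \oplus Z$ by Lemma \ref{lem:diag}. If $\sigma \in F_s$, then every $\rho \in G[\sigma] \setminus F_s$ lies in $X_s$, so $f(\sigma,\rho) = i$. Thus $G$ is limit homogeneous, and Theorem \ref{thm:limit} is proved.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $f \leq_T Z$ and $C \nleq_T Z$, and take $G$ from Theorem \ref{thm:limit}. Lemma \ref{lem:thin} gives a homogeneous $H \cong 2^{<\omega}$ with $H \leq_T G \oplus Z$, so $C \nleq_T H \oplus Z$.

By Lemma \ref{lem:ideal}, some Turing ideal omits $\emptyset'$ and contains a solution to each of its instances of $\TT^2_2$. It contains the required isomorphisms too, since any $H \cong 2^{<\omega}$ computes one by searching for immediate successors. This ideal is an $\omega$-model of $\RCA_0 + \TT^2_2$ in which $\ACA_0$ fails.
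\end{proof}

Although we did not need it, strong cone avoidance for $\TT^1_2$ also follows.

\begin{corollary}[Dzhafarov and Patey {\cite[Theorem 3.7]{DP}}]
If $C \nleq_T Z$, then every $g : 2^{<\omega} \to 2$, of whatever complexity, is constant on some $H \cong 2^{<\omega}$ with $C \nleq_T H \oplus Z$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:limit} to $f(\sigma,\rho) = g(\sigma)$, which is constant in $\rho$ for each $\sigma$. Then $g$ is constant on the resulting perfect set $G$. Lemma \ref{lem:thin}, applied to a constant coloring, gives a $G$-computable $H \subseteq G$ with $H \cong 2^{<\omega}$.
\end{proof}

\section{Questions}\label{S:questions}

Two of the stronger theorems mentioned in Section \ref{S:intro} suggest tests of the method. Our reservoirs range over a Scott ideal, so the argument as it stands does not recover the main result of \cite{CLLY}.

\begin{question}
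Does some variant of Theorem \ref{thm:color} give a short proof that $\TT^2_2$ does not imply $\WKL_0$ over $\RCA_0$?
\end{question}

\noindent We also used the fact that reservoirs above incomparable nodes can be thinned independently. This fails for the strong subtrees of \cite{ACDMP}, whose levels must be aligned.

\begin{question}
Can cone avoidance for Milliken's tree theorem for height $2$ be proved by a single construction in a color selected in advance?
\end{question}

\end{document}
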